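\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\title[Expanding horizons without stability]{The topology of expanding horizons\\ without stability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}
\renewcommand{\div}{\divergence}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}

\begin{document}

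\begin{abstract}
Galloway and Mendes proved that, under suitable energy conditions, a surface of nonnegative null expansion is of positive Yamabe type if it is $\mathfrak g$-stable. We obtain topology theorems for expanding horizons, in all dimensions, in which no surface is assumed to be stable. The first compares the area-weighted expansions of two cross sections of a null hypersurface, arbitrarily far apart. It contains both topology theorems of Galloway--Mendes and includes a rigidity statement. The others concern dynamical black holes obeying the dominant energy condition. A smooth, future complete event horizon that can be reached at all late times from a surrounding weakly inner trapped tube has cross sections of nonnegative Yamabe invariant. They are of positive Yamabe type if the redshift at the horizon is unbounded. A cut of a possibly nonsmooth event horizon is of positive Yamabe type if it lies on a smooth null hypersurface running from the exterior into the future of a trapped surface. Vacuum examples show that the additional hypotheses are needed. An area bound is also derived.
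\end{abstract}

\maketitle

\section{Introduction}

Hawking's theorem \cite{Haw} states that cross sections of the event horizon of a stationary four-dimensional black hole obeying the dominant energy condition are spheres. In higher dimensions they are of positive Yamabe type, that is, they carry metrics of positive scalar curvature, by the work of Galloway--Schoen \cite{GS} and Galloway \cite{G08}. These results depend on the fact that such a cross section is a stable marginally outer trapped surface (MOTS).

The horizon of an evolving black hole expands, so its cross sections are not MOTSs. In four dimensions there are other methods. Gannon \cite{Gan} showed, under assumptions weaker than stationarity, that an eventually smooth horizon is spherical or toroidal, and topological censorship excludes the torus \cite{BG,JV}. These arguments do not restrict the Yamabe type in higher dimensions, where the available results assume some form of stability. R\'acz \cite{Racz} treated strictly stable untrapped surfaces, and Chai--Wan \cite{CW} treated stable surfaces of prescribed null expansion. Galloway--Mendes \cite{GM} introduced $\mathfrak g$-stability with dynamical event horizons in mind, and proved topology theorems for $\mathfrak g$-stable surfaces in initial data sets and in null hypersurfaces. Lee \cite{Lee} has extended this to surfaces with boundary. In each case one assumes a sign for the derivative of the expansion at a given surface. This is not known to hold for a general dynamical horizon.

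The purpose of this paper is to remove that assumption. Theorem~\ref{thm.comp} replaces it by an inequality between two cross sections of a null hypersurface, at any distance from one another, and determines the borderline case. Theorems~3.1 and~3.2 of \cite{GM} are special cases. Theorems~\ref{thm.smooth} and~\ref{thm.rough} apply to dynamical event horizons. They assume neither stability nor convergence to a stationary state. To our knowledge they are the first restrictions of this kind on the Yamabe type of event horizons in spacetime dimension five and higher. Theorem~\ref{thm.smooth}(i) may be regarded as a higher-dimensional form of Gannon's theorem.

In the proofs we construct a stable surface of prescribed expansion, in the spirit of Gromov's $\mu$-bubbles \cite{Gro} and of \cite{CW}. In a spacelike slice, the existence theory \cite{AM,Eic} gives a surface that is only homologous to the barriers, and that may be singular in high dimensions. We work inside a null hypersurface, where the surface obtained is a smooth graph and so has the topology of the horizon. The tool is the null mean curvature flow of Roesch--Scheuer \cite{RS}, with a forcing term as in Lambert--Scheuer \cite{LS}. Their existence theorems between barriers restrict the shear and curvature of the null hypersurface. We observe that classical parabolic estimates make such restrictions unnecessary, and that nonsmooth light fronts can be used as barriers.

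Section~\ref{sec:2} develops the barrier method and gives examples. The results on topology are proved in Sections~\ref{sec:3.1} and~\ref{sec:3.2}, and the area bound in Section~\ref{sec:3.3}.

\section{Sections of null hypersurfaces: barrier properties}\label{sec:2}

Throughout, $(\bar M,\bar g=\langle\,,\,\rangle)$ is a smooth spacetime of dimension $n+1\ge4$ with Einstein tensor $G$, and $\Sigma$ is a closed, connected, orientable manifold of dimension $m=n-1$. The \emph{dominant energy condition} (DEC) requires $G(X,Y)\ge0$ for future-pointing causal $X,Y$. It implies that ${\rm Ric}(X,X)\ge0$ for null $X$.

The \emph{Yamabe invariant} $\sigma(\Sigma)$ is the supremum, over all metrics $\gamma$ on $\Sigma$, of
\[
Y(\gamma)=\inf_{\psi\not\equiv0}\frac{\int_\Sigma\big(\frac{4(m-1)}{m-2}|\nabla\psi|^2+R_\gamma\psi^2\big)dA}{\|\psi\|^2_{L^{2m/(m-2)}}}.
\]
For $m=2$ one sets $Y(\gamma)=\int_\Sigma R_\gamma\,dA$. The invariant is positive exactly when $\Sigma$ admits a metric of positive scalar curvature.

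\subsection{The transverse expansion}

A \emph{null band} is a smooth embedded null hypersurface $\N\cong I\times\Sigma$, with $I=[0,1]$ or $[0,\infty)$, whose generators are the affinely parametrized geodesics $s\mapsto(s,x)$. The field $Z=\p_s$ may point to the future or to the past. The words ``above'' and ``below'' refer to $s$. Let $\gamma_s$ be the metric of $\Sigma_s=\{s\}\times\Sigma$, and let $\chi$ and $\theta=\tr\chi$ be the null second fundamental form and expansion of $Z$. Define $j>0$ by $dA_{\gamma_s}=j(s,\cdot)\,dA_{\gamma_0}$, so that $\p_sj=\theta j$.

A \emph{section} is a graph $S_f=\{s=f(x)\}$ of a smooth function $f:\Sigma\to I$. Its induced metric at $x$ is $\gamma_{f(x)}$. It has a unique null normal $W$ with $\langle Z,W\rangle=1$. We define the following functions on $\Sigma$:
\[
h_f=\div_{S_f}W,\qquad \omega[f]=j(f,\cdot)\,h_f,\qquad \varrho_f=-G(Z,W).
\]
Exactly one of $Z,W$ is future-pointing, so the DEC gives $\varrho_f\ge0$. Let $\ell^\pm$ denote the outward and inward future null normals of a surface, with expansions $\theta^\pm$. On a horizon, $Z=\ell^+$ and $h_f=-\theta^-$. On the null hypersurfaces considered in \cite{GM}, $Z=-\ell^-$ and $h_f=\theta^+$.

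Let $W_s$ and $h_s$ belong to the level set $\Sigma_s$, and put $\zeta=\langle\bar\nabla Z,W_s\rangle$. The following formula is standard; cf.\ \cite{RS,LS}.

\begin{lem}
With $\Delta$, $\nabla$ and $|\cdot|$ taken in the metric $\gamma_s$, and all terms then evaluated at $s=f(x)$,
\begin{equation}\label{eq.graph}
h_f=-\Delta f+2\chi(\nabla f,\nabla f)-\tfrac12\theta|\nabla f|^2-2\zeta(\nabla f)+h_s.
\end{equation}
\end{lem}

\begin{proof}
The vectors $e_i=\p_i+f_iZ$ span $TS_f$, and $W=W_s-\nabla f-\frac12|\nabla f|^2Z$. Since $\bar\nabla_ZZ=0$,
\[
h_f=-\gamma^{ik}\langle\bar\nabla_{e_i}e_k,W\rangle=-\gamma^{ik}\big\langle f_{ik}Z+\bar\nabla_{\p_i}\p_k+2f_k\bar\nabla_{\p_i}Z,\,W\big\rangle.
\]
The first two terms contribute $-\Delta f+h_s-\frac12\theta|\nabla f|^2$. For the third, use $\langle\bar\nabla_{\p_i}Z,W\rangle=\zeta(\p_i)-\chi(\p_i,\nabla f)$.
\end{proof}

The first variation of the null expansion (see \cite{AMS} and \cite[Section~2.2]{GM}) is $\frac{d}{d\epsilon}\big|_{0}h_{f+\epsilon u}=\cL_fu-\theta h_fu$, where
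\[
\cL_fu=-\Delta u+2\langle X,\nabla u\rangle+\big(\tfrac12R-\varrho_f-|X|^2+\div X\big)u.
\]
Here the operators and the scalar curvature $R$ are those of $S_f$, and $X$ is dual to $\langle\bar\nabla W,Z\rangle|_{TS_f}$. The formula is invariant under time reversal. The weight $j$ cancels the term $\theta h_fu$, so
\begin{equation}\label{eq.var}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\omega[f+\epsilon u]=j\,\cL_fu.
\end{equation}
This cancellation is the basis of R\'acz's notion of stability \cite{Racz}.

An operator $L$ of this type has a real, simple principal eigenvalue $\lambda_1(L)$. Both $L$ and its formal adjoint have positive eigenfunctions for this eigenvalue \cite[Section~4]{AMS}. Pairing with the adjoint eigenfunction shows that $\lambda_1(L+V)>\lambda_1(L)$ if $V\ge0$ and $V\not\equiv0$. We shall use the Galloway--Schoen argument in the form stated in \cite[Theorem~2.5]{GM}.

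\begin{thm}[\cite{GS,G08}]\label{thm.GS}
Let $(\Sigma,\gamma)$ be a closed Riemannian manifold, $X$ a vector field and $\cP$ a function on $\Sigma$. Suppose that
\[
L=-\Delta+2\langle X,\nabla\,\cdot\,\rangle+\tfrac12R_\gamma-\cP-|X|^2+\div X
\]
satisfies $\lambda_1(L)\ge0$. Then:
\begin{enumerate}
\item[(i)] $\int_\Sigma\big(|\nabla\psi|^2+(\frac12R_\gamma-\cP)\psi^2\big)dA\ge0$ for all $\psi\in C^\infty(\Sigma)$;
\item[(ii)] if $\cP\ge0$ and $\Sigma$ admits no metric of positive scalar curvature, then $\lambda_1(L)=0$, $\cP\equiv0$ and $\gamma$ is Ricci flat.
\end{enumerate}
\end{thm}

\subsection{Stable sections below a barrier}

Let $\cK\subset\N$ be closed. A section $S_f$ \emph{touches $\cK$ from below} at $p$ if $p\in S_f\cap\cK$ and no point of $\cK$ lies strictly below $S_f$.

\begin{Def}
Let $\Phi\in C^\infty(\N)$. A closed set $\cK\subset\N$ is a \emph{$\Phi$-barrier} if it contains a section, and $\omega[f]\ge\Phi$ at $p$ whenever $S_f$ touches $\cK$ from below at $p$.
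\end{Def}

No regularity of $\cK$ is required. By \eqref{eq.graph} and the second derivative test, a section on which $\omega\ge\Phi$ is a $\Phi$-barrier.

\begin{prop}\label{prop.exist}
Let $\N$ be a null band and $\Phi\in C^\infty(\N)$. Suppose that $\omega[f_0]<\Phi$ on a section $S_{f_0}$, and that a $\Phi$-barrier $\cK$ lies strictly above $S_{f_0}$. Then there is a section $S_f$, with $f>f_0$, on which
\[
\omega[f]=\Phi\qquad\text{and}\qquad\lambda_1\big(\cL_f-j^{-1}\p_s\Phi\big)\ge0.
\]
\end{prop}

The proof uses the flow
\begin{equation}\label{eq.flow}
\p_tf=\Phi(f,\cdot)-\omega[f].
\end{equation}
By \eqref{eq.graph}, in local coordinates this takes the form
\begin{equation}\label{eq.div}
\p_tf=\p_i\big(a^{ik}(x,f)\,\p_kf\big)+b(x,f,\p f),
\end{equation}
where $a^{ik}=j\gamma^{ik}$, and $b$ is a polynomial of degree at most two in $\p f$ with smooth coefficients. While $f$ stays in a compact interval, \eqref{eq.div} is thus uniformly parabolic and $|b|\le C(1+|\p f|^2)$.

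For classical solutions of such an equation, \cite[Chapter~V, Theorems~1.1 and~3.1]{LSU} give interior bounds for the H\"older norms of $f$ and $\p f$. The bounds depend only on $\sup|f|$, the structure constants and the distance to the parabolic boundary. The constant $C$ need not be small: the equation is scalar, and the quadratic term is absorbed on passing to $e^{\pm Nf}$ with $N$ large. Together with Schauder estimates, this gives the following.

\medskip\noindent
{\bf (E)} \emph{Let $\delta>0$. If a smooth solution of \eqref{eq.flow} on $[0,t_1)\times\Sigma$ takes values in a compact interval, then each of its derivatives is bounded on $[\delta,t_1)\times\Sigma$ by a constant depending only on $\delta$, the interval, $\N$ and $\Phi$. In particular, the stationary solutions with values in that interval form a compact subset of $C^\infty(\Sigma)$.}

\begin{proof}[Proof of Proposition~\ref{prop.exist}]
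Put $E[g]=\omega[g]-\Phi(g,\cdot)$, and extend the coefficients of $E$ smoothly a little past the ends of $I$. Let $f^t$ be the maximal solution of \eqref{eq.flow} with $f^0=f_0$. The speed $\p_tf^t=-E[f^t]$ solves a linear parabolic equation and is initially positive, so it stays positive.

The graphs never meet $\cK$. Indeed, at a first time of contact, the region between $S_{f_0}$ and $S_{f^t}$ has been swept out by graphs disjoint from $\cK$. Hence $S_{f^t}$ touches $\cK$ from below, and $E[f^t]\ge0$ at the point of contact. This contradicts the positivity of the speed.

Since $\cK$ contains a section, $f^t$ stays in a compact subinterval of $I$. By (E) and monotonicity, the flow exists for all time and converges in $C^\infty$ to a function $f>f_0$. The speed converges to $-E[f]$, which must vanish because $f^t$ is bounded.

By \eqref{eq.var}, the linearization of $E$ at $f$ is $DE_f=j(\cL_f-j^{-1}\p_s\Phi)$. Set $w^t=f-f^t>0$ and $A_t=\int_0^1DE_{f^t+aw^t}\,da$. Then
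\[
A_tw^t=E[f]-E[f^t]>0,
\]
and the coefficients of $A_t$ converge uniformly to those of $DE_f$. Suppose that the principal eigenvalue in the statement is negative, with eigenfunction $\phi>0$. Then $A_t\phi<0$ for some large $t$. Scale $\phi$ so that $\min(w^t-\phi)=0$. At a minimum point, ellipticity gives $A_t(w^t-\phi)\le0$, which is a contradiction.
\end{proof}

With $\Phi=0$, Proposition~\ref{prop.exist} produces a MOTS between an outer untrapped section and a weakly outer trapped one. This holds in any dimension, and without the gauge condition of \cite{RS}.

\subsection{Light fronts as barriers}

Let $C$ be a closed spacelike submanifold of codimension two, and write $\theta_C(v)$ for its expansion along a null normal vector $v$. Let $\N$ be a null band disjoint from $C$, with $Z$ future-pointing. A \emph{ray} from $C$ to $\N$ is a future-directed null geodesic $\eta:[0,1]\to\p J^+(C)$ that leaves $C$ orthogonally and ends on $\N$, transversally to $\N$. We set
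\[
z(\eta)=\frac{\theta_C(\eta'(0))}{\langle\eta'(1),Z\rangle},\qquad z(C)=\inf_\eta z(\eta).
\]
The quotient does not depend on the affine parametrization of $\eta$, and its denominator is negative. The next lemma is a comparison of expansions in the support sense, of the kind used in \cite{G00,CDGH}.

\begin{lem}\label{lem.front}
Let $(\bar M,\bar g)$ be globally hyperbolic and satisfy the DEC. Suppose that $J^+(C)\cap\Sigma_0=\emptyset$.
\begin{enumerate}
\item[(i)] If $S_f$ touches the closed set $J^+(C)\cap\N$ from below at $p$, then $h_f(p)\ge z(C)$.
\item[(ii)] Suppose that $\N\setminus I^+(C)$ is compact, and that the initial directions of the rays lie in a closed set of null normal directions on which $\theta_C<0$. Then $z(C)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The section $S=S_f$ does not meet $I^+(C)$. Otherwise, since $I^+(C)$ is open and misses $\Sigma_0$, it would contain points of $\N$ below $S$. So there is no timelike curve from $C$ to $S$. Let $\eta:[0,1]\to\bar M$ be a causal curve from $C$ to $p$. By \cite[Theorem~10.51]{ON} and its time dual, $\eta$ is (up to parametrization) a null geodesic orthogonal to both $C$ and $S$, with no focal point of either in its interior. It lies in $\p J^+(C)$. If $\eta'(1)$ were parallel to $Z$, the points just below $p$ would belong to $J^+(C)$. Hence $\eta$ is a ray, and $\eta'(1)=cW$ with $c=\langle\eta'(1),Z\rangle<0$.

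Near $q=\eta(1/2)$, the null normal geodesics close to $\eta$ form smooth null hypersurfaces $N_C\subset J^+(C)$ and $N_S\subset J^-(S)$. They are tangent at $q$, and $N_S$ misses $I^+(C)$. Take a spacelike hypersurface $V$ through $q$ with future unit normal $u$, and write $\eta'(1/2)$ as a positive multiple of $u+\nu$ with $\nu\in T_qV$. The points of $V$ near $q$ on the $-\nu$ side of $N_C\cap V$ belong to $I^+(C)$. So $N_S\cap V$ lies on the $+\nu$ side, and its mean curvature at $q$ with respect to $\nu$ is at most that of $N_C\cap V$. The two surfaces have the same tangent space at $q$, so their null expansions are ordered in the same way. By the Raychaudhuri equation, both expansions are nonincreasing along $\eta$. Therefore
\[
c\,h_f(p)=\theta_S(\eta'(1))\le\theta_{N_S}(q)\le\theta_{N_C}(q)\le\theta_C(\eta'(0)).
\]
Dividing by $c$ gives $h_f(p)\ge z(\eta)$.

(ii) All rays lie in the compact set $D=J^+(C)\cap J^-(\N\setminus I^+(C))$. Take a sequence of rays, reparametrized so that the initial velocities $v_i$ have unit length in an auxiliary Riemannian metric. After passing to a subsequence, $v_i\to v$ with $\theta_C(v)<0$. By strong causality, the geodesic with initial velocity $v$ lies outside $D$ at some parameter value $a>0$. So the rays eventually have parameter length less than $a$, and their final velocities are bounded. Hence $z$ cannot tend to zero along the sequence.
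\end{proof}

\subsection{Further comments on horizons and redshift}\label{sec:2.4}

We describe the far region by a timelike tube, as in the ``finite infinity'' of \cite{G96}. Let $(\bar M,\bar g)$ be globally hyperbolic, with a time function $t$.

\begin{Def}\label{def.tube}
A \emph{tube} enclosing an open set $\cO$ is a smooth timelike hypersurface $\cT=\p\cO\cap\{t\ge0\}$, with $\cO$ on one side of it, such that $\cT\cong[0,\infty)\times C$. Here the first coordinate is $t$, the slices $C_t$ are closed and spacelike, and the curves $[0,\infty)\times\{y\}$ are timelike.

A \emph{complete horizon inside $\cT$} is a null band $\cH\cong[0,\infty)\times\Sigma$ contained in $\cO$, with $Z$ future-pointing, such that every generator meets $I^+(C_t)$ for every $t$.
\end{Def}

The model for $\cT$ is a cylinder of large radius around an isolated system, but no asymptotics are imposed and $C$ may have any topology. The black hole region is $\cB=\bar M\setminus I^-(\cT)$, and the event horizon is $\p\cB$. The model for $\cH$ is the late part of a component of $\p\cB$, assumed smooth and future complete. The last condition in the definition says that each generator can be reached from the far region, however late one sets out.

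Let $\ell^-$ be the future null normal of $C_t$ pointing into $\cO$, and $\ell^+$ the other one. For $t>0$ we have the following.

\medskip\noindent
{\bf (T)} \emph{A null geodesic in $\p J^+(C_t)$ from $C_t$ to $\cO$ leaves $C_t$ along $\ell^-$. A null geodesic in $\p J^-(C_t)$ from $\cO\cap\{t\ge0\}$ to $C_t$ arrives along $\ell^+$.}
\medskip

Indeed, a geodesic that leaves along $\ell^+$ must meet some $C_{t'}$ with $t'>t$ before it enters $\cO$, and $C_{t'}\subset I^+(C_t)$. The second statement is proved in the same way.

Suppose that $\theta^-\le0$ on each $C_t$. By (T), the function $z(t):=z(C_t)$, computed for $\N=\cH$, is nonnegative. If $\theta^-<0$, then $-\theta_{C_t}(\eta'(0))$ measures the frequency of a signal when it is emitted, and $-\langle\eta'(1),Z\rangle$ measures its frequency at the horizon. So $z$ is a redshift factor. We call $\cH$ \emph{nondegenerate} if
\[
\limsup_{t\to\infty}z(t)=\infty.
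\]
This does not depend on the choice of affine parameter on $\cH$, and no rate of growth is required.

Suppose, for example, that $\theta^-<0$ on $\cT$, that $\cH$ lies in a Killing horizon of constant surface gravity $\kappa>0$, and that the Killing flow $\varphi_a$ maps $C_t$ to $C_{t+a}$. Then $(\varphi_a)_*Z=e^{\kappa a}Z$, so $z(t+a)=e^{\kappa a}z(t)>0$ for large $t$. For a dynamical example, take the Vaidya metric $-(1-2M(v)/r)\,dv^2+2\,dv\,dr+r^2d\Omega^2$, with $M>0$ bounded and nondecreasing, and a tube of large constant radius. Then $z$ is a constant multiple of $\exp\int Mr^{-2}dv$, with the integral taken along the event horizon. Both horizons are nondegenerate.

The following vacuum examples show the limits of the results in Section~\ref{sec:3}.

\smallskip
\emph{Example 1.} Let $\hat\gamma$ be a flat metric on $\Sigma=T^m$, and let $\bar g=-r^{1-m}du^2-2\,du\,dr+r^2\hat\gamma$. On $\{u=0,\ r\ge1\}$, take $s=r-1$. Then $W_s=-\p_u+\frac12r^{1-m}\p_r$, $j=r^m$ and $\omega[s]\equiv m/2$. So the rigid case of Theorem~\ref{thm.comp} occurs, even with $\theta^-<0<\theta^+$.

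\smallskip
\emph{Example 2.} With the same $\hat\gamma$, let $\bar g=-2\,du\,dv+(1-u)^2\hat\gamma$ on $\{u<1\}$. Take $t=u+v$, $\cO=\{u>-e^{-v}\}$ and $\cH=\{u=0,\ v\ge0\}$, with $s=v$. On the tube, $\theta^+=0$, and $\theta^-=-m/(1-u)<0$ with respect to $\p_u$. On $\cH$ we have $h_0\equiv m$, while $z(t)$ increases to $m$. So the threshold in Theorem~\ref{thm.smooth}(ii) is sharp, and part (i) cannot be improved to $\sigma(\Sigma)>0$. The hypersurfaces $v={\rm const}$ show that the trapped surface in Theorem~\ref{thm.rough} cannot be omitted.

\smallskip
\emph{Example 3.} Let $(\Sigma,\hat\gamma)$ be a closed hyperbolic surface, and let $\bar g=-dr^2+dx^2+r^2\hat\gamma$ on $\{r>0\}$. Take $t=r-1$, $\cO=\{x<r+e^{-r}\}$ and $\cH=\{x=r\ge1\}$. This is a complete horizon with $\sigma(\Sigma)<0$. Here $\theta^->0$ on the tube, so the sign condition in Theorem~\ref{thm.smooth} is needed.

\section{Topology and area without stability}\label{sec:3}

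\subsection{A comparison theorem for null bands}\label{sec:3.1}

\begin{thm}\label{thm.comp}
Let $\N\cong[0,1]\times\Sigma$ be a null band, and let $\rho\in C^\infty(\N)$ satisfy $\varrho_f\ge\rho$ on every section. Suppose that
\begin{equation}\label{eq.comp}
\omega[1]-\omega[0]+\int_0^1\rho\,j\,ds\ge0\quad\text{on }\Sigma.
\end{equation}
Then either $\Sigma$ admits a metric of positive scalar curvature, or the following holds: \eqref{eq.comp} is an equality, and $\N$ is smoothly foliated from $\Sigma_0$ to $\Sigma_1$ by Ricci flat sections $S_f$ on which
\[
\varrho_f=\rho\qquad\text{and}\qquad\omega[f]-\omega[0]+\int_0^f\rho\,j\,ds=0.
\]
\end{thm}

Under the DEC one may take $\rho=0$. Then \eqref{eq.comp} says that the density $h\,dA$ is no smaller on $\Sigma_1$ than on $\Sigma_0$. A general $\rho$ allows for a cosmological constant of either sign, as in the energy condition of \cite{Racz}. No sign is imposed on either expansion.

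Replacing $Z$ by $a(x)Z$, with $a>0$, divides the left side of \eqref{eq.comp} by $a$. The theorem therefore applies to the region between any two disjoint sections. For $m=2$, the strict inequality case also follows by integrating \eqref{eq.var} along the level sets and using the Gauss--Bonnet theorem. That argument is not available for $m\ge3$.

\begin{proof}
Assume that $\Sigma$ admits no metric of positive scalar curvature, and set
\[
F[f]=\omega[f]-\omega[0]+\int_0^f\rho\,j\,ds,\qquad L_f=\cL_f+\rho.
\]
Then $DF_f=jL_f$ and $F[0]=0\le F[1]$. By Theorem~\ref{thm.GS}, every section has $\lambda_1(L_f)\le0$. If equality holds, then $S_f$ is Ricci flat and $\varrho_f=\rho$.

\smallskip\noindent
\underline{Step 1}: \emph{There are no sections $f_0<f_1$ with $F[f_0]<F[f_1]$ everywhere.}

Suppose that there are. Define
\[
\Psi(s,\cdot)=F[f_1]-\frac{f_1-s}{2(f_1-f_0)}\big(F[f_1]-F[f_0]\big),\qquad\Phi=\Psi+\omega[0]-\int_0^s\rho\,j\,ds'.
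\]
Then $\omega[f_0]<\Phi$ on $S_{f_0}$ and $\omega[f_1]=\Phi$ on $S_{f_1}$. Proposition~\ref{prop.exist}, with $\cK=S_{f_1}$, gives a section with $\lambda_1(L_f-j^{-1}\p_s\Psi)\ge0$. Since $\p_s\Psi>0$, we get $\lambda_1(L_f)>0$, a contradiction.

\smallskip\noindent
\underline{Step 2}: \emph{If $f_0<f_1$ and $F[f_0]\le F[f_1]$, then $\lambda_1(L_{f_0})=\lambda_1(L_{f_1})=0$ and $F[f_0]=F[f_1]$.}

If $\lambda_1(L_{f_0})<0$, with eigenfunction $\phi>0$, then $F[f_0+\epsilon\phi]<F[f_0]$ for small $\epsilon>0$. This contradicts Step~1. The same argument with $f_1-\epsilon\phi$ applies to $L_{f_1}$.

Suppose that $d=F[f_1]-F[f_0]\ge0$ is not identically zero. The range of $DF_{f_0}$ is the orthogonal complement of a positive function. Hence $DF_{f_0}u=d-c$ for some smooth $u$ and some constant $c>0$. Adding a multiple of the positive element of the kernel, we may take $u>0$. For small $\epsilon>0$,
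\[
F[f_0+\epsilon u]=F[f_0]+\epsilon(d-c)+O(\epsilon^2)<F[f_0]+\epsilon d\le F[f_1].
\]
This again contradicts Step~1.

In particular $F[1]=0$, so \eqref{eq.comp} is an equality.

\smallskip\noindent
\underline{Step 3}: \emph{The foliation.}

The local construction follows \cite{G08}. Let $S_f$ be any section with $F[f]=0$. By the strong maximum principle, either $f\equiv1$ or $f<1$. In both cases Step~2 gives $\lambda_1(L_f)=0$. Write $\bar u$ for the mean of a function $u$ with respect to $\gamma_0$, and consider the map
\[
C^{2,\alpha}(\Sigma)\times\mathbb R\to C^{0,\alpha}(\Sigma)\times\mathbb R,\qquad(u,c)\mapsto(F[u]-c,\ \bar u).
\]
Its derivative at $(f,0)$ has index zero. If $(u,c)$ is in the kernel, pairing with the adjoint eigenfunction gives $c=0$. Then $u$ is a multiple of a positive function and has mean zero, so $u=0$.

By the inverse function theorem and elliptic regularity, there is a locally unique smooth curve $f_a$ through $f$ such that $\bar f_a=a$ and $F[f_a]=c(a)$ is constant. The same pairing shows that its velocity at $f$ is a positive principal eigenfunction. If $f<1$, then $f<f_a<1$ for $a$ slightly larger than $\bar f$. Step~1 applied to $(f,f_a)$ excludes $c(a)>0$. Applied to $(f_a,1)$, it excludes $c(a)<0$. So $F[f_a]=0$.

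Start from $f=0$, and let $f_a$, $0\le a<a_*$, be the maximal smooth family with $F[f_a]=0$, $\bar f_a=a$, $\p_af_a>0$ and $f_a<1$. By (E), it converges smoothly as $a\to a_*$ to a solution $f_*\le1$. The local construction at $f_*$ extends the family smoothly to $a_*$, with positive velocity. It also extends it beyond $a_*$, unless $f_*\equiv1$. Hence $f_*\equiv1$, and the graphs foliate $\N$. Each leaf has $\lambda_1(L_{f_a})=0$, so it is Ricci flat and $\varrho_{f_a}=\rho$.
\end{proof}

We next check that the hypotheses of \cite[Theorems~3.1 and~3.2]{GM} are special cases of \eqref{eq.comp}. In a null hypersurface, $\mathfrak g$-stability of $\Sigma=\Sigma_0$ means that $\lambda_1(\cL_0+\theta^+\theta^-)\ge0$. Now let $\Sigma$ have unit normal $\nu$ and null expansion $h=\tr\chi^+$ in an initial data set $(M,g,K)$, with energy and current densities $\mu$ and $J$. Then $\mathfrak g$-stability means that $\lambda_1(L)\ge0$ for the operator of Theorem~\ref{thm.GS}, with $X$ dual to $K(\nu,\cdot)|_{T\Sigma}$ and
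\[
\cP=\mu+J(\nu)+\tfrac12|\chi^+|^2+\tfrac12h^2-h\tr K.
\]
The proof of \cite[Theorem~3.1]{GM} shows that each of its two energy hypotheses gives $\cP\ge0$ and $\cP\not\equiv0$.

\begin{prop}
Suppose that $\Sigma$ is $\mathfrak g$-stable, and that either
\begin{enumerate}
\item[(i)] it lies in a null hypersurface of a spacetime satisfying the DEC, with $\theta^+\theta^-\le0$ and $\theta^+\theta^-\not\equiv0$, or
\item[(ii)] it lies in an initial data set, with $\cP\ge0$ and $\cP\not\equiv0$.
\end{enumerate}
Then $\Sigma$ is the initial section of a null band (in a suitable spacetime, in case (ii)) that satisfies the hypotheses of Theorem~\ref{thm.comp} with strict inequality in \eqref{eq.comp}.
\end{prop}

\begin{proof}
It is enough to find an admissible $\rho$ near $\Sigma$ with $\lambda_1(\cL_0+\rho)>0$. Then $F[\epsilon\phi]>0$ for the principal eigenfunction $\phi$ and small $\epsilon>0$, and we take the band between $\Sigma$ and $S_{\epsilon\phi}$. In case (i), $\rho=0$ has this property.

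In case (ii), consider $\bar g=-dt^2+g+2tK+t^2B$ near $\Sigma$, where $B$ is a symmetric tensor on $M$. At $t=0$, the spatial part of $G$ is $B-(\tr B)g$ plus terms independent of $B$, so it can be prescribed freely. The remaining components are $\mu$ and $J$. Put $W=\p_t+\nu$ and $Z=\frac12(\nu-\p_t)$, and choose $B$ so that $G(Z,Z)>0$ and $G(Z,\cdot)|_{T\Sigma}=0$ along $\Sigma$. On the null hypersurface generated by $Z$, near $\Sigma$,
\[
\varrho_f=\varrho_s+G(Z,\nabla f)+\tfrac12|\nabla f|^2G(Z,Z)\ \ge\ \varrho_s-\frac{\big|G(Z,\cdot)|_{T\Sigma_s}\big|^2}{2G(Z,Z)}=:\rho.
\]
Along $\Sigma$ we have $\rho=\varrho_0$ and $\langle\bar\nabla W,Z\rangle=K(\nu,\cdot)$. Hence $\cL_0+\rho=L+\cP$, whose principal eigenvalue is positive.
\end{proof}

\subsection{The topology of dynamical event horizons}\label{sec:3.2}

\begin{thm}\label{thm.smooth}
Let $(\bar M,\bar g)$ be a globally hyperbolic spacetime satisfying the DEC. Let $\cT$ be a tube whose slices have $\theta^-\le0$, and let $\cH\cong[0,\infty)\times\Sigma$ be a complete horizon inside $\cT$. Then:
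\begin{enumerate}
\item[(i)] $\sigma(\Sigma)\ge0$;
\item[(ii)] if $\limsup_{t\to\infty}z(t)>\max_\Sigma h_0$, and in particular if $\cH$ is nondegenerate, then $\Sigma$ admits a metric of positive scalar curvature.
\end{enumerate}
\end{thm}

Nothing is assumed about the inner expansion of the sections of $\cH$, and their area and curvature need not stay bounded. Part (i) already excludes closed hyperbolic $3$-manifolds (by Perelman's work; see \cite{And}) and complex surfaces of general type \cite{LeB}. In five spacetime dimensions, part (ii) makes $\Sigma$ a connected sum of spherical space forms and copies of $S^1\times S^2$, as in the stationary case.

\begin{proof}
The expansion $\theta$ is finite for all $s\ge0$ and satisfies $\p_s\theta\le-\theta^2/m$. Hence $\theta\ge0$, and so $j\ge1$.

Let $\cK_t=J^+(C_t)\cap\cH$. The open sets $\{x:(s,x)\in I^+(C_t)\}$ increase with $s$ and cover $\Sigma$. By compactness, $\cK_t$ contains a section. Moreover, the time function is bounded on $[0,T]\times\Sigma$ for each $T>0$, so $\cK_t\subset\{s>T\}$ for all large $t$. For such $t$, Lemma~\ref{lem.front} and (T) give
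\begin{equation}\label{eq.touch}
\omega[f]=jh_f\ge z(t)\ge0
\end{equation}
at every point where a section $S_f$ touches $\cK_t$ from below.

\smallskip\noindent
\underline{Part (i)}: Fix a constant $\beta>\max\{0,\max h_0\}$. Given $T>0$, let $\Phi=\beta(1-s/T)$, and choose $t$ with $\cK_t\subset\{s>T\}$. Then $\omega[0]<\Phi$ on $\Sigma_0$, and $\cK_t$ is a $\Phi$-barrier by \eqref{eq.touch}. Proposition~\ref{prop.exist} and Theorem~\ref{thm.GS}(i) give a section $S=S_f$ such that
\begin{equation}\label{eq.almost}
\int_S\Big(|\nabla\psi|^2+\Big(\tfrac12R-\varrho_f+\frac{\beta}{Tj}\Big)\psi^2\Big)dA\ge0\quad\text{for all }\psi\in C^\infty(S).
\end{equation}
Since $j\ge1$ and $m\ge2$,
\[
\int_Sj^{-m/2}\,dA=\int_\Sigma j^{1-m/2}\,dA_{\gamma_0}\le A(\Sigma_0).
\]
For $m\ge3$ we use $\varrho_f\ge0$, the inequality $4(m-1)/(m-2)\ge2$ and H\"older's inequality. For $m=2$ we take $\psi=1$. In both cases \eqref{eq.almost} shows that the induced metric $\gamma_S$ satisfies
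\[
\sigma(\Sigma)\ge Y(\gamma_S)\ge-\frac{2\beta}{T}\,A(\Sigma_0)^{2/m}.
\]
Now let $T\to\infty$.

\smallskip\noindent
\underline{Part (ii)}: Choose a large $t$ with $z(t)>\max h_0$. Choose a function $\Phi=\Phi(s)$ with $\Phi'>0$ and $\max h_0<\Phi<z(t)$ on $[0,\infty)$. By \eqref{eq.touch}, $\cK_t$ is a $\Phi$-barrier. Proposition~\ref{prop.exist} gives a section to which Theorem~\ref{thm.GS}(ii) applies, with $\cP=\varrho_f+\Phi'/j>0$.
\end{proof}

In the next theorem the event horizon is cut by an ingoing null hypersurface. This is the situation for which \cite[Theorem~3.2]{GM} was intended. We do not assume that the cut is smooth, $\mathfrak g$-stable or inner trapped. We ask instead that the null hypersurface stay smooth until it reaches the future of a trapped surface. A closed spacelike submanifold $P$ of codimension two is \emph{trapped} if $\theta_P(v)<0$ for all future null normals $v$.

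\begin{thm}\label{thm.rough}
Let $(\bar M,\bar g)$ be a globally hyperbolic spacetime satisfying the DEC. Let $\cT$ be a tube whose slices have $\theta^+\ge0$, and let $P\subset\cB$ be a trapped surface, of any topology. Let $\N\cong[0,1]\times\Sigma$ be a null band in $\cO\cap\{t\ge0\}$, disjoint from $P$, with $Z$ future-pointing and
\[
\Sigma_0\subset I^-(\cT),\qquad\Sigma_1\subset I^+(P).
\]
Then the cut $\N\cap\p\cB$ of the event horizon is the graph of a continuous function on $\Sigma$, and $\Sigma$ admits a metric of positive scalar curvature.
\end{thm}

\begin{proof}
Each generator of $\N$ begins outside $\cB$ and ends in its interior, so it meets $\p\cB$. Suppose that it does so at a point $p$ and at a later point $p'$. Since $\cT$ is closed and contained in $I^-(\cT)$, a future inextendible null geodesic in $\p\cB$ issues from $p'$ \cite[Theorem~8.1.6]{Wald}. As $\p\cB$ is achronal, this geodesic continues the segment from $p$ to $p'$ without a corner. The generator then ends on $\p\cB$, which is impossible. So $\N\cap\p\cB$ is a compact graph over $\Sigma$, and hence a continuous one.

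Fix $t>0$ with $\Sigma_0\subset I^-(C_t)$, and set
\[
\cK_0=J^-(C_t)\cap\N,\qquad\cK_1=J^+(P)\cap\N.
\]
These compact sets are disjoint, because $\cK_0\subset I^-(\cT)$ and $\cK_1\subset\cB$. They meet each generator in an initial and a final segment, respectively. Locally over $\Sigma$ they are separated by a level set of $s$. A partition of unity therefore gives a section $S_{f_0}$ strictly between them.

By Lemma~\ref{lem.front}(ii), $z(P)>0$. Choose a smooth function $\Phi>0$ with $\Phi>\omega[f_0]$ on $S_{f_0}$ and $\Phi\le z(P)j$ on $\cK_1$. By Lemma~\ref{lem.front}(i), $\cK_1$ is a $\Phi$-barrier. Proposition~\ref{prop.exist} gives a section $S'$ above $S_{f_0}$ on which $h>0$.

Now replace $s$ by $1-s$. This changes the signs of $Z$, $W$ and $h$. In the reversed band, $\omega<0$ on $S'$, and $\cK_0$ lies strictly above $S'$. By (T), the past-directed rays from $C_t$ to $\N$ leave along $-\ell^+$, so their initial expansion is nonpositive. The time dual of Lemma~\ref{lem.front}(i) shows that $\omega\ge0$ wherever a section touches $\cK_0$ from below. Choose $\tilde\Phi=\tilde\Phi(s)$ with $\tilde\Phi'>0$ and $\max_{S'}\omega<\tilde\Phi<0$. Then $\cK_0$ is a $\tilde\Phi$-barrier. Proposition~\ref{prop.exist} gives a section to which Theorem~\ref{thm.GS}(ii) applies, with $\cP=\varrho_f+\tilde\Phi'/j>0$.
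\end{proof}

\subsection{An area bound for complete horizons}\label{sec:3.3}

The bound below was obtained by Hayward--Shiromizu--Nakao \cite{HSN} for trapping horizons and for event horizons in asymptotically de Sitter spacetimes. It was proved in \cite[Theorem~3.5]{GM} for $\mathfrak g$-stable surfaces. On a complete horizon it holds for every section, stable or not.

\begin{thm}
In the setting of Theorem~\ref{thm.smooth}, suppose that $\varrho_f\ge c$ on every section, for some constant $c>0$. Then $\Sigma$ admits a metric of positive scalar curvature. If $n=3$, every section $S$ of $\cH$ is a $2$-sphere with
\[
A(S)\le\frac{4\pi}{c}.
\]
If equality holds, then $S$ has constant Gaussian curvature $c$, and $\cH$ is totally geodesic to the future of $S$.
\end{thm}

The hypothesis holds when the matter obeys the DEC and the cosmological constant equals $c$. Nondegeneracy is not needed.

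\begin{proof}
The first claim follows from Theorem~\ref{thm.GS}(ii), applied to the section constructed in the proof of Theorem~\ref{thm.smooth}(i) with $T>\beta/c$.

Let $n=3$. Translating the affine parameter and discarding the part of $\cH$ below $S$, we may assume that $S=\Sigma_0$. Take $\psi=1$ in \eqref{eq.almost}. Since $j\ge1$, the section $S_f$ appearing there satisfies
\[
cA(\Sigma_0)\le cA(S_f)\le4\pi+\frac{\beta}{T}A(\Sigma_0).
\]
Letting $T\to\infty$ gives the bound.

Suppose that $A(\Sigma_0)=4\pi/c$. The bound applies to every $\Sigma_s$, so $j\equiv1$ and $\theta\equiv0$. The Raychaudhuri equation then gives $\chi\equiv0$, and all sections have the metric $\gamma_0$. Letting $T\to\infty$ in \eqref{eq.almost}, we obtain
\[
\int_{\Sigma_0}\big(|\nabla\psi|^2+(\tfrac12R-c)\psi^2\big)dA\ge0\quad\text{for all }\psi,
\]
with equality for $\psi=1$. So the constants lie in the kernel of $-\Delta+\frac12R-c$, and $\frac12R\equiv c$.
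\end{proof}

\end{document}
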